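# Semi-Riemannian submersions of pseudo-hyperbolic spaces with negative definite fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the semi-Riemannian submersions with connected negative definite fibres from a pseudo-hyperbolic space onto a base of positive index. The fibres are not assumed to be totally geodesic, compact, or of small dimension. Every such submersion is either a warped Hopf fibration or a member of an explicit family of quotients by isometric ℝ-actions. In particular, the fibres have dimension 1, 3 or 7.

## 1. Introduction

Let $H^N_l$ be the pseudo-hyperbolic space of dimension $N$, index $l$ and curvature $-1$. Two submersions are *equivalent* if they differ by isometries of the total spaces and of the bases.

### Known results

Magid [8] and Bădiţoiu–Ianuş [3] classified the submersions with connected totally geodesic fibres from $H^N_1$ and $H^N_l$, respectively, onto Riemannian manifolds. Bădiţoiu [1, Theorem 1.1] allowed any base. He proved that if the fibres are connected, totally geodesic, negative definite and of dimension at most 3, then the submersion is a complex or quaternionic Hopf fibration. The strongest later result I know is his classification [2] of all submersions from $H^N_l$ with connected totally geodesic fibres: they are the Hopf and para-Hopf fibrations. All these results assume totally geodesic fibres.

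For round spheres that assumption is unnecessary.

**Theorem GGW** (Gromoll–Grove [5], Wilking [12]). *A Riemannian submersion from a round sphere, with connected fibres and with base and fibres of positive dimension, is equivalent to a complex, quaternionic or octonionic Hopf fibration.*

This has been extended to Riemannian foliations of spheres [7] and of projective spaces [11]. I know of no earlier analogue in indefinite signature. This paper proves one.

### The new result

Let $\pi:H^{n+r}_{s+r}\to B^n_s$ have negative definite fibres of dimension $r\ge1$. It is convenient to reverse the signs of both metrics. The total space becomes
$$M=\{x\in V:\langle x,x\rangle=1\},$$
where $V$ has $p=r+s+1$ positive and $n-s$ negative directions, and the fibres become positive definite. The following models use this convention, and $|\cdot|$ denotes Euclidean norms.

**(I)** Let $\mathbb K=\mathbb C$ or $\mathbb H$, let $a\ge2$ and $b,c\ge0$, and put
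$$V=\mathbb K^a\oplus\mathbb K^b\oplus\mathbb R^c,\qquad \langle x,x\rangle=|z|^2-|w|^2-|y|^2 .$$
The fibre through $x=(z,w,y)$ is $\{(uz,uw,y):u\in\mathbb K,\ |u|=1\}$.

**(II)** Let $V=\mathbb R^{16}\oplus\mathbb R^c$ with $\langle x,x\rangle=|z|^2-|y|^2$. The fibre through $(z,y)$ is $F_z\times\{y\}$, where $F_z$ is the octonionic Hopf fibre through $z$ in the sphere of radius $|z|$.

**(III)** Let $a\ge2$ and $c\ge0$, write $(w,z)=\sum w_k\bar z_k$, and put
$$V=\mathbb C^a\oplus\mathbb C^a\oplus\mathbb R^c,\qquad \langle x,x\rangle=2\operatorname{Re}(w,z)-|y|^2 .$$
Let $\Omega\in\mathfrak{so}(c)$ have operator norm at most 1. The fibres are the orbits of the ℝ-action
$$t\cdot(z,w,y)=\big(e^{it}z,\ e^{it}(w+itz),\ e^{t\Omega}y\big).$$

**Theorem 1.** *Let $\pi:H^{n+r}_{s+r}\to B^n_s$ be a semi-Riemannian submersion with connected negative definite fibres, where $r\ge1$ and $s\ge1$. Then, after reversing signs, $\pi$ is equivalent to one of (I), (II), (III).*

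*All these models are semi-Riemannian submersions. Two of them are equivalent exactly when their types and parameters agree, with $\Omega$ taken up to $O(c)$-conjugacy.*

Thus $r\in\{1,3,7\}$. If $r>1$, the fibres are automatically compact, totally umbilic, round spheres. All fibres are totally geodesic only in (I) and (II) with $c=0$. Family (III) has noncompact fibres and, for $c\ge2$, continuous moduli.

For $s\ge1$, Theorem 1 removes both the total geodesy and the dimension bound from [1, Theorem 1.1]. Section 7 shows that the remaining hypotheses are needed: for $s=0$ there are infinite-dimensional families, and with indefinite fibres other fibre dimensions occur. I do not classify those two cases.

**Corollary 2.** *Consider semi-Riemannian submersions with connected negative definite fibres of positive dimension and a base of positive index. Every such submersion from a complex pseudo-hyperbolic space is equivalent to a canonical one, $\mathbb CH^{2k+1}_{2l+1}\to\mathbb HH^k_l$. There is none from a quaternionic pseudo-hyperbolic space.*

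In contrast to [1, 2], the fibres here are not assumed to be totally geodesic, complex or quaternionic.

### Method and credits

The main tool is that holonomy Jacobi fields along spacelike horizontal geodesics have no zeros, even at complex times. For compact fibres this gives a reduction to Theorem GGW. For noncompact fibres it gives an isotropic subspace at infinity which forces $r=1$.

Several steps adapt known ideas. Proposition 6 extends the constancy results of Gromoll–Grove [5], by the argument that proves uniqueness of minimal realizations in linear systems theory. Averaging polynomials over leaves and multiplying basic quadratic forms come from Lytchak–Radeschi [6] and Mendes–Radeschi [9]. Proposition 8 replaces the elliptic theory available in their setting. Step 1 of Section 6 is modelled on the Calabi–Markus argument [4], and Step 5 is a statement of Herglotz–Noether type.

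## 2. Horizontal planes

In Sections 2–6, $\pi:M\to B$ satisfies the hypotheses of Theorem 1, with signs reversed. A vector $x$ is *positive* if $\langle x,x\rangle>0$. The positive vectors form a connected open cone $C\subset V$.

Extend $\pi$ to $C$ by $tx\mapsto(t,\pi(x))$ for $t>0$ and $x\in M$. This is a semi-Riemannian submersion from the flat manifold $C$ onto $((0,\infty)\times B,\ dt^2+t^2g_B)$, and we still call it $\pi$. Its fibres are closed in $V$. Let $T_x\subset V$ be the vertical space at $x$ and let $N_x=T_x^\perp$. Then $x\in N_x$, and $N_x$ has positive index $p-r\ge2$.

Let $L$ be the fibre through $x$. For $u\in N_x$, let $\psi_u:L\to V$ be the basic field with value $u$ at $x$, that is, the horizontal lift of $d\pi(u)$ along $L$. The position field is basic, so $\psi_x$ is the inclusion. For $v\in T_x$ put
$$D_uv=d\psi_u(v)=S_uv+A_uv,\qquad S_uv\in T_x,\quad A_uv\in N_x .$$
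This is bilinear in $(u,v)$. The operator $S_u$ is minus a shape operator, so it is symmetric. Put $G_u=S_u^2+A_u^*A_u$, so that $\langle G_uv,v'\rangle=\langle D_uv,D_uv'\rangle$. Basic fields have constant scalar products along $L$. Hence
$$D_xv=v,\qquad \langle D_uv,f\rangle+\langle u,D_fv\rangle=0\quad(u,f\in N_x).\tag{1}$$

**Lemma 3.** *Let $u\in N_x$ be positive.*

(a) *The map $\psi_u$ is a diffeomorphism of $L$ onto the fibre through $u$. Hence $T_u=D_uT_x$, and $G_u$ is positive definite.*

(b) *If $u_j\to u$ in $N_x$ and $x_j\to\infty$ in $L$, then $\psi_{u_j}(x_j)\to\infty$ in $V$.*

*Proof.* A geodesic that is horizontal at one point stays horizontal and projects to a geodesic (see [10, Ch. 7]).

Suppose first that $\langle u,x\rangle\ge0$. The segments from $x'\in L$ to $\psi_u(x')$ lie in $C$, are horizontal, and project to one geodesic $\gamma_u$. So $\psi_u$ maps $L$ into the fibre over $\gamma_u(1)$. Lifting the reversed geodesic gives the inverse map
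$$y\mapsto y-\big(\text{horizontal lift of }\gamma_u'(1)\text{ at }y\big).\tag{2}$$
The reversed segments stay in $C$ because scalar products of basic fields are constant. Formula (2) is continuous in $(u,y)$, which proves (b) when all $\langle u_j,x\rangle\ge0$. Since $\psi_{-u}=-\psi_u$, part (b) follows in general.

To finish (a), it suffices to show that the negative of any fibre $L$ is a fibre. Choose a positive $y\in N_x$ orthogonal to $x$, and let $L'=\psi_y(L)$. By (2), the inverse map $L'\to L$ is the basic field along $L'$ with value $x$ at $y$. Since $\langle -x,y\rangle=0$, the case already treated shows that its negative maps $L'$ onto a fibre. That fibre is $-L$. ∎

A *horizontal plane* is a 2-dimensional subspace $\ell=\operatorname{span}(x,u)$ with $x\in C$ and $u\in N_x$. By (1) and Lemma 3, we have $\ell\subset N_y$ for every $y\in\ell\cap C$. Call $\ell$ *positive* if it is positive definite. Call it *regular at $x$* if $D_y:T_x\otimes\mathbb C\to V\otimes\mathbb C$ is injective for every nonzero $y\in\ell\otimes\mathbb C$. Scalar products are extended complex bilinearly.

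**Lemma 4.** *Let $\ell$ be a positive horizontal plane through $x$. If $y\in\ell\otimes\mathbb C$ and $v\in T_x\otimes\mathbb C$ are nonzero, then $w=D_yv$ satisfies $\langle w,\bar w\rangle>0$. In particular, $\ell$ is regular at $x$.*

*Proof.* Write $y=y_1+iy_2$ with $y_1,y_2\in\ell=\operatorname{span}(x,u)$. The form $\langle D_{y_1}v,D_{y_2}v'\rangle$ is a linear combination of $\langle v,v'\rangle$, $\langle S_uv,v'\rangle$ and $\langle G_uv,v'\rangle$, so it is symmetric in $v,v'$. The cross terms therefore cancel, and
$$\langle w,\bar w\rangle=\langle G_{y_1}v,\bar v\rangle+\langle G_{y_2}v,\bar v\rangle>0 .\qquad∎$$

**Lemma 5.** (a) *Let $E(\alpha,\beta)=\alpha E_1+\beta E_2$ be a pencil of real matrices that is injective for all $(\alpha,\beta)\in\mathbb C^2\setminus0$. Let $Y$ be a vector function on a nonempty open subset of $\mathbb R^2\setminus0$. If $EY$ is a homogeneous polynomial of degree $d$, then $Y$ is a homogeneous polynomial of degree $d-1$. For $d=0$ this means $Y=0$.*

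(b) *Let $\ell$ be a horizontal plane through $x$, and let $P\subset V$ be a subspace. Suppose that $v\mapsto\langle D_yv,\cdot\rangle|_P$ is injective on $T_x\otimes\mathbb C$ for every nonzero $y\in\ell\otimes\mathbb C$. Then the spaces $P\cap N_y$, for $y\in\ell\cap C$, span $P$. In particular, if $\ell$ is regular at $x$, the spaces $N_y$ span $V$.*

*Proof.* (a) By Cramer's rule, $\mu Y$ is a homogeneous polynomial for every maximal minor $\mu$ of $E$. So, off finitely many lines, $Y$ is a homogeneous rational function of degree $d-1$ whose reduced denominator divides every $\mu$. The minors have no common zero in $\mathbb C^2\setminus0$, so this denominator is constant. The resulting polynomial solves the same linear system as $Y$ at every point, and hence equals $Y$.

(b) A functional on $P$ that vanishes on $P\cap N_y$ has the form $\langle D_yv(y),\cdot\rangle|_P$, with $v(y)\in T_x$. If this holds for all $y\in\ell\cap C$, then (a) with $d=0$ gives $v(y)=0$. ∎

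## 3. Moving a horizontal plane along a fibre

Fix a fibre $L$ and a point $x_0\in L$, and write $T=T_{x_0}$ and $N=N_{x_0}$. For $x\in L$, let $\Phi_x:N\to N_x$ be the isometry $u\mapsto\psi_u(x)$. Write $D^x_u,S^x_u,A^x_u,G^x_u$ for the operators at $x$ associated with $\Phi_xu$. We omit the superscript at $x_0$.

**Proposition 6.**

(a) *For $u,f,f'\in N$ and $k\ge0$, the number $\langle (S^x_u)^k(A^x_u)^*\Phi_xf,\ (A^x_u)^*\Phi_xf'\rangle$ is independent of $x\in L$.*

(b) *Let $\ell$ be a horizontal plane that is regular at $x_0$. There is a smooth map $g:L\to O(V)$ with $g(x_0)=1$ and $g(x)|_N=\Phi_x$ such that*
$$g(x)D_yv=D^x_y\,g(x)v\qquad(y\in\ell,\ v\in T),\tag{3}$$
$$d\pi_{g(x)y}\circ g(x)=d\pi_y\qquad(y\in\ell\cap C).\tag{4}$$

(c) *For every $u\in N$, the eigenvalues of $S_u^x$ and $G_u^x$ are independent of $x$. The components of $D^x$, in a basic frame of $N_x$ and any orthonormal frame of $T_x$, are bounded on $L$.*

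*Proof.* (a) For small $t$ put $y=\Phi_x(x_0+tu)$. By Lemma 3, the vector
$$\nu=\Phi_xf-t(1+tS^x_u)^{-1}(A^x_u)^*\Phi_xf$$
lies in $N_y$. The same lemma shows that $\pi\circ\Phi_x$ is independent of $x$ on $N\cap C$. So the linear map $f'\mapsto d\pi_y(\Phi_xf')$ is independent of $x$, and it is onto for small $t$. Since
$$\langle d\pi_y\nu,\ d\pi_y\Phi_xf'\rangle=\langle\nu,\Phi_xf'\rangle=\langle f,f'\rangle ,$$
the vector $d\pi_y\nu$ is independent of $x$. Hence so is
$$\langle\nu,\nu\rangle=\langle f,f\rangle+t^2\big\langle(1+tS^x_u)^{-2}(A^x_u)^*\Phi_xf,\ (A^x_u)^*\Phi_xf\big\rangle .$$
Expand in $t$ and polarize in $f$.

(b) Write $\ell=\operatorname{span}(x_0,u)$. The vectors $S_u^kA_u^*f$ span $T$. Otherwise their orthogonal complement, which is $S_u$-invariant and killed by $A_u$, would contain an eigenvector $v$ of $S_u$. For its eigenvalue $\mu$ we would have $D_{u-\mu x_0}v=0$, contradicting regularity.

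By (a) and the definiteness of the vertical spaces, the assignment
$$S_u^kA_u^*f\mapsto(S^x_u)^k(A^x_u)^*\Phi_xf$$
defines an isometry $R_x:T\to T_x$ that depends smoothly on $x$. It satisfies $R_xS_u=S_u^xR_x$ and $\Phi_xA_u=A^x_uR_x$. Thus $g(x)=\Phi_x\oplus R_x$ satisfies (3), and $g(x)T_y=T_{g(x)y}$ for $y\in\ell\cap C$.

Identity (4) holds on $T_y$, where both sides vanish. It holds on $N$ because $\pi\circ\Phi_x=\pi$ on $N\cap C$. We have $N+T_y=V$ whenever $S_y$ is invertible, and this excludes only finitely many lines of $\ell$. Continuity gives (4) for all $y\in\ell\cap C$.

(c) The vectors $u\in N$ that span a positive plane with $x_0$ form a nonempty open set. For these, Lemma 4 and (b) show that $S^x_u$ and $G^x_u$ are conjugate to $S_u$ and $G_u$. Their characteristic polynomials depend polynomially on $u$, so they are independent of $x$ for all $u$. This bounds the symmetric operators $S^x_u$. Part (a) with $k=0$ bounds $A^x_u$. ∎

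Given $\ell$ and $g$ as in (b), define
$$\xi_x(v)=g(x)^{-1}\,dg_x\big(g(x)v\big)\in\mathfrak{so}(V)\qquad(x\in L,\ v\in T).$$
Differentiating $g(x)y=\psi_y(x)$ and using (3) gives
$$\xi_x(v)y=D_yv\qquad(y\in\ell).\tag{5}$$
Now let $y\in\ell\cap C$ and $f\in N_y$, and let $\psi_f$ be the corresponding basic field along the fibre through $y$. By (4) and then (3),
$$g(x)f=\psi_f(\psi_y(x)),\qquad g(x)\,\xi_x(v)f=(d\psi_f)_{g(x)y}\big(g(x)D_yv\big).\tag{6}$$

**Lemma 7.** (a) *For each $v\in T$, the operators $\xi_x(v)$, $x\in L$, form a bounded set.*

(b) *Let $y\in\ell\cap C$, let $f\in N_y$ be positive, and let $v\ne0$. Then $g(x)\xi_x(v)f\in T_{g(x)f}$, and*
$$\inf_{x\in L}\ \langle\xi_x(v)f,\xi_x(v)f\rangle>0.$$

*Proof.* The maps $g(x)$ send a basis of $N_y$ to a basic frame, and an orthonormal basis of $T_y$ to orthonormal vertical frames. Apply Proposition 6(c) to the fibre through $y$. By (6), $\xi_x(v)f$ is bounded for each $f\in N_y$. These spaces span $V$ by Lemma 5(b), which proves (a).

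Part (b) follows from (6) and Lemma 3(a), because the least eigenvalue of $G_f$ is positive and constant along the fibre through $y$. ∎

## 4. A polynomiality principle

**Proposition 8.** *Let $F$ be a smooth function on $C$. Suppose that, for every positive horizontal plane $\ell$, the restriction of $F$ to $\ell\setminus0$ is a homogeneous polynomial of degree $d$. Then $F$ is the restriction of a homogeneous polynomial of degree $d$ on $V$.*

*Proof.* The set $Z=\{(x,u):x\in C,\ u\in N_x\}$ is a submanifold of $V\times V$ of codimension $r$. We claim that its tangent space at $(x,u)$ is
$$K=\{(\dot x,\dot u):\langle\dot u,v\rangle=\langle\dot x,D_uv\rangle\ \text{ for all }v\in T_x\}.$$
Both spaces have codimension $r$. So it suffices to check the equation on three kinds of curves, whose velocities span the tangent space.

- For $(x,u+tf)$ with $f\in N_x$, both sides vanish.
- For $(x(t),\psi_u(x(t)))$ with $x(t)$ in the fibre, the equation is the symmetry of $S_u$.
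- For a curve $(x+tf,u(t))$ in $Z$ with $f\in N_x$, differentiate $\langle u(t),v+tD_fv\rangle=0$ and use (1).

Suppose that $x$ and $u$ span a positive plane. This is an open condition on $Z$, so we may differentiate the polynomial $F(\alpha x+\beta u)$ along $Z$. It follows that, for every $(\dot x,\dot u)\in K$,
$$\langle\nabla F(\alpha x+\beta u),\ \alpha\dot x+\beta\dot u\rangle$$
is a homogeneous polynomial of degree $d$ in $(\alpha,\beta)$.

Define a pencil $E(\alpha,\beta):V\to K^*$ by $(Ew)(\dot x,\dot u)=\langle w,\alpha\dot x+\beta\dot u\rangle$. It is injective for every complex $(\alpha,\beta)\ne0$. Indeed, $Ew=0$ means that $\alpha w=D_uv$ and $\beta w=-v$ for some $v\in T_x\otimes\mathbb C$. Then $D_{\alpha x+\beta u}v=0$, so $v=0$ by Lemma 4, and therefore $w=0$.

By Lemma 5(a), the first partial derivatives of $F$ satisfy the hypothesis with $d-1$ in place of $d$. Every point of $C$ lies in a positive horizontal plane. By induction, all derivatives of order $d+1$ vanish on the connected set $C$. Finally, $F$ is homogeneous along rays. ∎

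## 5. Compact fibres

Suppose that some fibre $L$ is compact. Every $y\in V$ lies in $N_x$ for some $x\in L$: take a maximum point of $\langle y,\cdot\rangle$ on $L$. By Lemma 3, all fibres are then compact.

### A great sphere that is a union of fibres

Choose a positive definite quadratic form $F_0$ on $V$. For $y\in C$, let $F(y)$ be the mean of $F_0$ over the fibre through $y$, with respect to its Riemannian volume.

Let $L_x$ be the fibre through any $x\in C$, and let $u\in N_x$ be positive. The map $\psi_u$ has Jacobian $(\det G_u)^{1/2}$, which is constant along $L_x$ by Proposition 6(c). Therefore
$$F(u)=\frac1{\operatorname{vol}L_x}\int_{L_x}F_0\circ\psi_u .\tag{7}$$
The right side is a positive definite quadratic form in $u\in N_x$. Since $N_x$ is a local transversal at $x$, the function $F$ is smooth. By Proposition 8, it is a quadratic form on $V$. Identity (7) then holds on all of $N_x$. These spaces cover $V$, so $F$ is positive definite.

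Write $F(x)=\langle Qx,x\rangle$ with $Q$ self-adjoint. If two functions are constant on fibres, so is the scalar product of their gradients. By induction, every $\langle Q^kx,x\rangle$ is constant on fibres.

Since $F$ is definite, $Q$ is diagonalizable with nonzero real eigenvalues. Its positive and negative eigenvalues give an orthogonal splitting $V=V_+\oplus V_-$ into a positive definite and a negative definite subspace. The projection $x\mapsto x_-$ is a polynomial in $Q$, so $\langle x_-,x_-\rangle$ is constant on fibres.

Consequently the unit sphere $\Sigma$ of $V_+$ is a union of fibres. Its image is a positive definite submanifold of $B$ of dimension $s\ge1$, and $\pi:\Sigma\to\pi(\Sigma)$ is a Riemannian submersion. By Theorem GGW it is a Hopf fibration. We may thus identify $V_+$ with $\mathbb C^a$ or $\mathbb H^a$, where $a\ge2$, or with $\mathbb R^{16}$.

### The remaining fibres

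For $x\in\Sigma$ we have $V_-\subset N_x$, and $d\pi_x(V_-)$ is the normal space of $\pi(\Sigma)$ in $B$. For $x,x'$ in one fibre of $\Sigma$, define $\rho(x',x)\in O(V_-)$ by
$$d\pi_{x'}\big(\rho(x',x)w\big)=d\pi_x(w).$$
Then $\rho(x'',x')\rho(x',x)=\rho(x'',x)$. By Lemma 3, the fibre through a positive vector $tx+w$, with $w\in V_-$, is
$$\{tx'+\rho(x',x)w:\ x'\in L_x\}.\tag{8}$$

Along a horizontal curve in $\Sigma$, a constant vector $w\in V_-$ is horizontal and parallel, so it projects to a parallel field. Hence
$$\rho(\gamma_2(t),\gamma_1(t))\ \text{ is constant if }\gamma_1,\gamma_2\subset\Sigma\text{ are horizontal lifts of one curve.}\tag{9}$$

*The cases $\mathbb K=\mathbb C,\mathbb H$.* Multiplication by a unit scalar $u$ preserves horizontal curves. Any two points of $\Sigma$ are joined by a horizontal curve, since the horizontal distribution of a Hopf fibration is bracket generating. By (9), $\sigma(u)=\rho(ux,x)$ is independent of $x$. It is therefore an orthogonal representation of $U(1)$ or $Sp(1)$ on $V_-$. By (8), the fibres are the orbits of
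$$(x_+,x_-)\mapsto(ux_+,\sigma(u)x_-).$$

The vertical vector $(ix_+,d\sigma(i)x_-)$ must be positive whenever $|x_-|<|x_+|$. So $d\sigma(i)$ has norm at most 1, and all weights of $\sigma$ lie in $\{0,\pm1\}$. Such a representation is an orthogonal sum of standard representations $\mathbb K$ and trivial ones. This is model (I).

*The octonionic case.* The horizontal distribution of
$$Spin(9)/Spin(7)\to Spin(9)/Spin(8)$$
comes from the canonical connection of the symmetric space $S^8$. Its holonomy group is $Spin(8)$, which acts on a fibre $L_x=S^7$ as $SO(8)$.

By (9), $\rho(hx',hx'')=\rho(x',x'')$ for $h\in SO(8)$ and $x',x''\in L_x$. So $h\mapsto\rho(x,hx)$ is a smooth homomorphism $SO(8)\to O(V_-)$ that kills the stabilizer $SO(7)$. It is trivial because $\mathfrak{so}(8)$ is simple. Thus $\rho\equiv1$, and (8) is model (II).

## 6. Noncompact fibres

Suppose now that no fibre is compact. We use the following elementary fact.

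> **(∗)** Let $\beta$ be a symmetric bilinear form on a nondegenerate scalar product space, with $\beta(f,f)\ge0$ for all positive $f$. If $z\ne0$ is null and $\beta(z,z)=0$, then $\beta(z,\cdot)=\lambda\langle z,\cdot\rangle$ for some $\lambda\ge0$.

Indeed, if $\langle z,f\rangle>0$, then $z+tf$ is positive for small $t>0$. This gives $\beta(z,f)\ge0$, and (∗) follows.

Fix a fibre $L$, a point $x_0\in L$ and a positive horizontal plane $\ell$ through $x_0$. Let $T$, $N$, $g$ and $\xi_x$ be as in Section 3. Choose $x_j\to\infty$ in $L$ and put $g_j=g(x_j)$. Fix a positive definite subspace $W\subset V$ of the maximal dimension $p$. By Lemma 7(a), we may pass to a subsequence such that
$$g_j^{-1}W\to P,\qquad \xi_{x_j}(v)\to\xi_\infty(v)\quad(v\in T).$$

The subspace $P$ is positive semidefinite of dimension $p$, so $P^\perp$ is negative semidefinite. For $y\in\ell\setminus0$ this gives $P^\perp\cap T_y=0$. Thus $P$ is transverse to $N_y$, and
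$$g_j^{-1}W\cap N_y\to P\cap N_y,\qquad\dim(P\cap N_y)=p-r .$$
Moreover, $\langle w,\bar w\rangle\le0$ on $P^\perp\otimes\mathbb C$. Lemmas 4 and 5(b) therefore show that
$$\text{the spaces }P\cap N_y,\ y\in\ell\setminus0,\text{ span }P.\tag{10}$$

### Step 1. The subspace $P$ is totally isotropic

Suppose that $f\in P\cap N_y$ is positive. Choose $f_j\to f$ with $f_j\in g_j^{-1}W\cap N_y$. The vectors $g_jf_j$ lie in the definite space $W$ and have bounded scalar squares, so they are bounded. But $g_jf_j=\psi_{f_j}(\psi_y(x_j))$ by (6), and this tends to infinity by Lemma 3.

So $P\cap N_y$ consists of null vectors. Null vectors of a semidefinite space lie in its radical. By (10), the radical of $P$ is all of $P$.

### Step 2. Each $\xi_\infty(v)$ preserves $P$

Let $0\ne z\in P\cap N_y$ and put $z'=\xi_\infty(v)z$. By (10), it suffices to show that $z'\in P$. Choose nonzero $z_j\to z$ in $g_j^{-1}W\cap N_y$. These vectors are positive, so Lemma 7(b) gives
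$$a_j:=g_j\,\xi_{x_j}(v)z_j\in T_{g_jz_j},\qquad g_jz_j\in W\setminus0 .$$

Fix a Euclidean norm $\|\cdot\|$ on $V$. The vertical spaces are constant along rays, and the unit sphere of $W$ is compact. Hence $\|a_j\|^2\le\kappa\langle a_j,a_j\rangle$ for a constant $\kappa$. Since $\langle a_j,a_j\rangle\to\langle z',z'\rangle$, the sequence $a_j$ is bounded.

Any $f\in P$ is a limit of vectors $g_j^{-1}w_j$ with $w_j\in W$. By Step 1, $\langle w_j,w_j\rangle\to0$, so $w_j\to0$. Thus $\langle z',f\rangle=\lim\langle a_j,w_j\rangle=0$, and $z'\in P^\perp$. It follows that $\langle z',z'\rangle\le0$, and so $a_j\to0$.

Any $f\in P^\perp$ is a limit of vectors $g_j^{-1}w_j$ with $w_j\in W^\perp$. These $w_j$ are bounded because $W^\perp$ is definite. Again $\langle z',f\rangle=\lim\langle a_j,w_j\rangle=0$. Hence $z'\in P^{\perp\perp}=P$.

### Step 3. For $v\ne0$, the operator $\xi_\infty(v)$ is invertible on $P$

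Otherwise the induced operator on $V/P^\perp\cong P^*$ is singular. So there is $f\notin P^\perp$ with $\xi_\infty(v)f\in P^\perp$. Both properties persist when an element of $P^\perp$ is added to $f$.

By (10), there are $y\in\ell\setminus 0$ and $z\in P\cap N_y$ with $\langle f,z\rangle\ne0$. Since $T_y\cap P=0$, we have $N_y+P^\perp=V$, so we may assume that $f\in N_y$. Adding a multiple of $z\in P\subset P^\perp$, we may also assume that $f$ is positive. Then $\xi_\infty(v)f$ is positive by Lemma 7(b). This is impossible in $P^\perp$.

### Step 4. The fibres are one-dimensional

The isotropic space $P\cap N$ has dimension $p-r$, the positive index of $N$. It therefore cannot be orthogonal to the positive vector $x_0$. Choose $z\in P\cap N$ with $\langle z,x_0\rangle=1$.

For $v\in T$, the vector $\xi_\infty(v)z$ is null by Steps 1 and 2. Hence
$$\langle G_z^{x_j}g_jv,g_jv\rangle=\langle\xi_{x_j}(v)z,\xi_{x_j}(v)z\rangle\to0 .$$
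The eigenvalues of $G^x_z$ are constant, so $G_z=0$.

For $v\ne0$, apply (∗) on $N$ to the form $\langle\xi_\infty(v)\,\cdot,\xi_\infty(v)\,\cdot\rangle$. If the resulting $\lambda$ were zero, then $\xi_\infty(v)^2z$ would lie in $T\cap P=0$, contrary to Step 3. Evaluating at $x_0$ and using (5), we obtain
$$0<\lambda=\langle\xi_\infty(v)z,v\rangle=\lim\,\langle S_z^{x_j}g_jv,g_jv\rangle .$$
The eigenvalues of $S^x_z$ are constant, so $S_z$ is positive definite. Put $|v|_z^2=\langle S_zv,v\rangle$.

Since $A_z^*A_z=-S_z^2$, the map $A_z$ is injective. The $N$-component of $D_{\alpha x_0+\beta z}v$ is $\beta A_zv$, so the plane $\ell'=\operatorname{span}(x_0,z)$ is regular at $x_0$. Apply Section 3 to $\ell'$, and write $h$ and $\eta_x$ in place of $g$ and $\xi_x$.

Fix $x\in L$ and $v\in T$, and write $\eta=\eta_x(v)$. By (5), $\eta x_0=v$ and $\eta z=D_zv$, and the latter vector is null. For each $y\in\ell'\cap C$, Lemma 7(b) and (∗) give
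$$\langle\eta z,\eta f\rangle=|v|_z^2\,\langle z,f\rangle\qquad(f\in N_y).$$
Here the constant is found by taking $f=x_0\in\ell'\subset N_y$. The spaces $N_y$ span $V$ by Lemma 5(b). Therefore
$$\eta_x(v)^2z=-|v|_z^2\,z\qquad(x\in L,\ v\in T).\tag{11}$$

Let $\gamma_v$ be the integral curve through $x_0$ of the vector field $x\mapsto h(x)v$ on $L$. The matrix $H(t)=h(\gamma_v(t))$ satisfies
$$H'=H\,\eta_{\gamma_v(t)}(v),$$
and the coefficient is bounded by Lemma 7(a). Thus $\gamma_v(t)=H(t)x_0$ stays bounded in finite time. Since $L$ is closed in $V$, the curve $\gamma_v$ is defined on all of ℝ.

Put $\zeta(t)=\psi_z(\gamma_v(t))=H(t)z$. Then $\zeta'=H\,D_zv$ by (5), and $\zeta''=-|v|_z^2\zeta$ by (11). So the continuous map $\Theta:T\to L$, $\Theta(v)=\gamma_v(1)$, satisfies
$$\psi_z(\Theta(v))=\cos(|v|_z)\,z+\frac{\sin|v|_z}{|v|_z}\,D_zv .\tag{12}$$
The $T$-component of $D_z$ is the invertible operator $S_z$, so the linear map $(t,v)\mapsto tz+D_zv$ is injective. Likewise $\psi_z:L\to V$ is an immersion, because every $S_z^x$ is invertible.

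Suppose that $r\ge2$. The sphere $|v|_z=\pi$ is then connected, and $\psi_z\circ\Theta=-z$ on it. Since $\psi_z$ is locally injective, $\Theta$ is constant on this sphere. Collapsing the boundary of the ball $|v|_z\le\pi$ gives a continuous map $S^r\to L$, which is injective by (12). Its image is compact, and it is open by invariance of domain. Since $L$ is connected, $L$ is compact. This contradiction proves that $r=1$.

### Step 5. The fibres are the orbits of a Killing field

Now each $N_x$ is a hyperplane. By (1), for $v\in T_x$ there is exactly one element of $\mathfrak{so}(V)$ that equals $f\mapsto D_fv$ on $N_x$. These elements form a line $\mathfrak g_x\subset\mathfrak{so}(V)$ that depends smoothly on $x\in C$.

By (6) at $x=x_0$, we have $\xi_{x_0}(v)\in\mathfrak g_y$ for all $y\in\ell\setminus0$. The choices of $x_0$ and $\ell$ were arbitrary, so $\mathfrak g_x$ is constant on every positive horizontal plane. Apply Proposition 8 with $d=0$ to smooth functions of $\mathfrak g_x$. It shows that $\mathfrak g_x=\mathbb R\xi$ for a fixed $\xi$.

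The vector $\xi x$ spans $T_x$ at every $x\in C$, so the fibres are the orbits of $e^{t\xi}$. The isometries $g(e^{t\xi}x_0)$ and $e^{t\xi}$ agree on the hyperplane $N$, and hence everywhere by continuity in $t$. It follows that $\xi_\infty(\xi x_0)=\xi$. By Steps 2 and 3, $\xi$ preserves $P$ and is invertible on it.

### Step 6. Normal form

Apply (∗) on $V$ to the form $\langle\xi\,\cdot,\xi\,\cdot\rangle$. Every nonzero vector of $P$ is an eigenvector of $-\xi^2$ with nonnegative eigenvalue. So $-\xi^2$ is a positive scalar on $P$, and we rescale $\xi$ to make this scalar 1. The self-adjoint operator $Q=-\xi^2-1$ then kills $P$.

If $x\notin P^\perp$, there is $z\in P$ such that $x+z$ is null. Then
$$\langle Qx,x\rangle=\langle\xi(x+z),\xi(x+z)\rangle\ge0 .$$
By density, $\langle Qx,x\rangle\ge0$ on all of $V$. In particular, $\langle Qx,x\rangle=0$ implies $Qx=0$.

A positive vector in $\ker Q$ would have a periodic orbit, so there is none. Since $P\subset\ker Q$, this forces $\ker Q\subset P^\perp$. Equivalently, $P\subset\operatorname{im}Q$.

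Let $V_0$ be the generalized kernel of $Q$. It is nondegenerate and $\xi$-invariant, and $P\subset QV_0$. If $Q^k=0$ on $V_0$ with $k\ge3$, then $\langle Q\,Q^{k-2}x,Q^{k-2}x\rangle=0$ for $x\in V_0$, so $Q^{k-1}=0$ on $V_0$. Hence $Q^2=0$ on $V_0$. Thus $QV_0$ is totally isotropic, and it equals $P$ because $\dim P=p$ is maximal.

On $V_0$ put $J=\xi(1-Q/2)$. Then $J$ is skew, commutes with $Q$, and satisfies
$$J^2=-1,\qquad \xi=J(1+Q/2).$$
This makes $V_0$ an indefinite Hermitian space, in which $P$ is a complex isotropic subspace of complex dimension $a=p/2$. Since $p\ge3$, we have $a\ge2$.

Choose a complex isotropic subspace $P'\subset V_0$ dual to $P$. The Hermitian form with quadratic form $\frac12\langle Qx,x\rangle$ is positive definite on $P'$. Let $e_1,\dots,e_a$ be an orthonormal basis for it. Then the vectors $\frac12Qe_k$ form the dual basis of $P$.

The space $P'\oplus P$ is $\xi$-invariant and has positive index $p$. Its orthogonal complement in $V$ is therefore $\xi$-invariant and negative definite. Identify this complement with $\mathbb R^c$, and let $\Omega$ be the restriction of $\xi$ to it. In the coordinates
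$$x=\sum z_ke_k+\sum w_k\tfrac12Qe_k+y$$
we obtain
$$\langle x,x\rangle=2\operatorname{Re}(w,z)-|y|^2,\qquad \xi x=(iz,\ i(w+z),\ \Omega y).$$
Finally, $0\le\langle Qy,y\rangle=|y|^2-|\Omega y|^2$. This is model (III).

## 7. Existence, inequivalence and sharpness

### End of the proof of Theorem 1

The fibres determine the base and its metric. Sections 5 and 6 therefore show that $\pi$ is equivalent to a model. It remains to check the models themselves.

In (I) and (II), let $M_0=M\cap\{y=0\}$. The map
$$(x,y)\mapsto\big(\sqrt{1+|y|^2}\,x,\ y\big)$$
identifies $M$ with $M_0\times H^c$, carrying the warped metric $(1+|y|^2)g_{M_0}-g_{H^c}$. The model is the product of the Hopf submersion of $M_0$ with the identity of $H^c$. It is a semi-Riemannian submersion onto the corresponding warped product. The number $c$ is the dimension of the span of the centres of the fibres. Together with $r$ and the signature of $V$, it determines the other parameters.

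In (III) the action is isometric, and $z\ne0$ on $M$. The function $\tau=\operatorname{Im}(w,z)/|z|^2$ satisfies $\tau(t\cdot x)=\tau(x)+t$, so the action is free and proper. Its generator $\xi$ satisfies
$$\langle\xi x,\xi x\rangle=1+2|z|^2+|y|^2-|\Omega y|^2>0\qquad(x\in M).$$
So the quotient map is a semi-Riemannian submersion with positive definite fibres.

By Step 5, the fibres determine the line $\mathbb R\xi$. They determine $\xi$ up to sign, since its nontrivial Jordan blocks have eigenvalues $\pm i$. The spectrum of $\xi$ then determines $\Omega$ up to $O(c)$-conjugacy. Conversely, conjugate matrices $\Omega$ clearly give equivalent models. ∎

### Proof of Corollary 2

Compose $\pi$ with the Hopf submersion $\theta$ from a real pseudo-hyperbolic space. The fibres of $\pi\circ\theta$ are connected, negative definite, of dimension at least 2, and invariant under $x\mapsto-x$. By Theorem 1, $\pi\circ\theta$ is model (I) with $\mathbb K=\mathbb H$ or model (II), and $c=0$.

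Its fibres are therefore unit spheres of linear subspaces. These subspaces are invariant under the scalars defining $\theta$. So the fibres of $\pi$ are totally geodesic and complex, respectively quaternionic. Moreover, either they are complex of real dimension 2, or the base is definite.

By [1, Theorem 1.3], a submersion from a complex pseudo-hyperbolic space with connected complex totally geodesic fibres is canonical if the fibres are negative definite of dimension 2 or if the base is definite. By [1, Theorem 1.4], there is no submersion with connected quaternionic fibres from a quaternionic pseudo-hyperbolic space onto a definite base. The corollary follows. ∎

### The hypothesis $s\ge1$ is needed

Let $V$ have signature $(r+1,n)$, with arbitrary $r,n\ge1$, and let $V'\subset V$ have signature $(r+1,1)$. In the de Sitter space $M\cap V'$, take any hypersurface $\Sigma$ that is $C^2$-close to a spacelike equator $S^r$. Its unit normal $\nu$ satisfies $\|d\nu\|<1$. Write
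$$H^n=\{(e_0,e_1,e'):\ e'\in V'^\perp,\ e_0^2-e_1^2-|e'|^2=1,\ e_0>0\}$$
and consider the map
$$\Sigma\times H^n\to M,\qquad(x,e)\mapsto e_0x+e_1\nu(x)+e'.$$

This map is proper, and it is a local diffeomorphism because $e_0>|e_1|$. It is properly homotopic to the corresponding map for the equator, which is a diffeomorphism. Hence it is a one-sheeted covering.

In the pulled-back metric the two factors are orthogonal. The first is positive definite, and the second carries $-g_{H^n}$. Restoring signs, we obtain a semi-Riemannian submersion $H^{n+r}_r\to H^n$ with negative definite fibres, one of which is $\Sigma$. So for $s=0$ every fibre dimension occurs, in families depending on an arbitrary function.

### Definiteness is needed

On $V=\mathbb C^k\oplus\mathbb C^k$, with $k\ge2$, put $\langle x,x\rangle=\operatorname{Re}\sum z_jw_j$. The group $\mathbb C^*$ acts by $(z,w)\mapsto(tz,t^{-1}w)$. The action is isometric, and it is free and proper on $M$ because $z\ne0$ there.

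The metric on an orbit is $\alpha\mapsto-\operatorname{Re}(\alpha^2\sum z_jw_j)$, which has signature $(1,1)$. The quotient map is thus a semi-Riemannian submersion onto an indefinite base, with connected fibres of dimension 2.
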